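\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}

\title{Chaos synchronization with non-invertible drivers: smooth and algebraic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{ABSTRACT:} This article determines which synchronization functions can exist when a smooth response is driven by a map with an absolutely continuous ergodic measure whose Lyapunov exponents are all positive. The only stability assumption is that the conditional exponents are not positive. The response need not be invertible or uniformly contracting.

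We prove that every measurable synchronization function is smooth on an open set of full measure, and everywhere if the driver is expanding. For real polynomial maps with a scalar response, a synchronization relation with countably many bands is an algebraic curve. The only alternative is that the response, given the state of the driver, has a distribution without atoms.

For dissipatively coupled quadratic maps we find all stable synchronization functions, at every chaotic parameter of the driver. For identical logistic maps only the identity is possible. In the standard example of weak synchronization, the response is therefore not a function of the drive state, even if countably many values are allowed.

\vspace{10pt}

In 1986, Afraimovich \textit{et al.} \cite{AVR} extended the idea of synchronization to chaotic systems that are not identical. Rulkov \textit{et al.} \cite{RSTA} later expressed this generalized synchronization as a relation $y=H(x)$ between the state $x$ of a driver and the state $y$ of a response. Pyragas \cite{Py} called it strong when $H$ is smooth and weak otherwise. His example of the weak regime was a pair of fully chaotic logistic maps, with a coupling strength between about $1/3$ and $1/2$.

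The review of Laureano, Mendes and Ferreira \cite{LMF} collects the stability criteria for these regimes. For a non-invertible driver its conclusion is qualitative: although the response is stable, $H$ may be non-differentiable, discontinuous or replaced by several bands. We replace this list of possibilities by a rigidity theorem for smooth maps (Theorem~\ref{smooth}), a stronger one for polynomial maps (Theorem~\ref{alg}) and a classification for quadratic maps (Theorem~\ref{quad}).

\section{Chaotic behaviour of the driver}

Let $M$ be a compact connected Riemannian manifold and let $f:M\to M$ be of class $C^r$, with $r\in\{2,3,\dots,\infty\}$. We say that the driver $(f,\mu)$ is \emph{chaotic} if $\mu$ is an ergodic invariant probability, absolutely continuous with respect to volume, and all its Lyapunov exponents are positive. Then $\log|\det Df|$ and $\log\|Df^{-1}\|$ are integrable. We also allow a polynomial $f$ on $M=\R$ with $\mu$ compactly supported, since a modification away from the support turns $f$ into a circle map. Expanding maps are chaotic in this sense. By the theorem of Jakobson \cite{Jak}, so are logistic maps for a set of parameters of positive measure.

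Let $(\hat f,\hat\mu)$ be the natural extension, whose points are the complete orbits $\hat x=(x_n)_{n\in\mathbb Z}$. Computations along orbits are made in the charts of a finite atlas. We begin with two standard estimates, in the form in which they will be used.

\begin{lemma}\label{temp}
Let $(B_j)_{j\ge1}$ be a stationary ergodic sequence of matrices, with $\log^+\|B_1\|$ integrable and $\lim\frac1n\log\|B_1\cdots B_n\|\le0$. Almost surely, for every $\delta>0$ there is $C$ such that
\begin{equation}\label{tempered}
\|B_{k+1}\cdots B_n\|\le Ce^{\delta n}\qquad(0\le k\le n).
\end{equation}
If $\|B'_j-B_j\|\le Ke^{-\kappa j}$ for $j\le n$, with $\kappa>\delta$, then the $B'_j$ satisfy the same bound, with a constant depending only on $C$, $K$ and $\kappa-\delta$.
\end{lemma}

\begin{proof}
By Kingman's theorem, $\E\log^+\|B_1\cdots B_L\|<\delta L/2$ for some $L$. By Birkhoff's theorem, for large $n$ one of the $L$ ways of cutting $[1,n]$ into consecutive blocks of length $L$ makes the sum of the $\log^+$ norms of the block products at most $\delta n/2$. The product in (\ref{tempered}) consists of some of these blocks and at most $2L$ single factors, each of norm at most $e^{o(n)}$. This proves (\ref{tempered}). Expanding the perturbed product in the differences $B'_j-B_j$ bounds it by $Ce^{\delta n}\prod_j(1+CKe^{(\delta-\kappa)j})$.
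\end{proof}

A \emph{leaf} over a closed coordinate ball $U$ is a sequence of $C^r$ maps $\varphi_n:U\to M$ with $\varphi_0=\mathrm{id}$ and $f\circ\varphi_{n+1}=\varphi_n$, such that each derivative $D^\ell\varphi_n$, $1\le\ell\le r$, tends to zero uniformly and exponentially in $n$. For a polynomial driver we require the $\varphi_n$ to extend holomorphically, with the same decay, to the complex disc with diameter $U$.

\begin{lemma}\label{leaf}
Almost every $\hat x$ has a leaf over a neighbourhood of $x_0$ with $\varphi_n(x_0)=x_{-n}$.
\end{lemma}

\begin{proof}
Let $\chi>0$ be the least exponent and $A_j=Df(x_{-j})^{-1}$. Lemma~\ref{temp}, applied to the transposes of $e^\chi A_j$, gives $\|A_n\cdots A_{k+1}\|\le Ce^{\delta n-\chi(n-k)}$. The local inverse of $f$ that takes $x_{-j+1}$ to $x_{-j}$ is defined on a ball of radius $e^{-o(j)}$, where each of its derivatives is at most $e^{o(j)}$. Hence $d_j=\varphi_j(x)-x_{-j}$ satisfies
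\[
d_j=A_jd_{j-1}+O(e^{\delta j}|d_{j-1}|^2).
\]
For $\delta<\chi/4$ and small $|d_0|$, induction gives $|d_j|\le2C|d_0|e^{-(\chi-\delta)j}$, so all the branches are defined. By the second part of Lemma~\ref{temp}, the products of derivatives along these branches obey the same bounds as the products of the $A_j$, for every $\delta>0$. For $\ell\ge2$, each inhomogeneous term in the chain rule for $D^\ell\varphi_j$ contains at least two lower derivatives of $\varphi_{j-1}$. Induction on $\ell$ then gives $D^\ell\varphi_j=O(e^{-(\chi-\delta)j})$ for every $\delta>0$. The same computation applies in $\C$.
\end{proof}

We also need one result from the ergodic theory of $C^2$ endomorphisms. Liu \cite{Liu} proved Pesin's entropy formula for absolutely continuous measures with $\log|\det Df|$ integrable, and Qian and Zhu \cite{QZ} proved that this formula implies the SRB property. Their construction (see also \cite[Chapters VI and VII]{QXZ}) gives, for a chaotic driver, a measurable partition $\xi$ of the natural extension with the following properties, up to null sets.
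\begin{itemize}
\item[(P1)] The $\sigma$-algebras $\B_n$ of the partitions $\hat f^{-n}\xi$ increase with $n$ to the full $\sigma$-algebra.
\item[(P2)] The orbits in the element $\xi(\hat x)$ approach $\hat x$ exponentially in backward time. They include those of the leaf of $\hat x$ over some neighbourhood of $x_0$.
\item[(P3)] The projection to the coordinate of time zero is injective on $\xi(\hat x)$. It sends the conditional measure to a measure equivalent to volume on the image.
\end{itemize}

\section{Chaos synchronization with a non-invertible driver}

\subsection{Generalized synchronization and bands}

Consider the unidirectional coupling
\[
F(x,y)=(f(x),g(x,y)),\qquad F^n(x,y)=(f^n(x),g^n(x,y)),
\]
where the driver is chaotic and $g:M\times\R^m\to\R^m$ is $C^r$. A \emph{regime} is an ergodic $F$-invariant probability $\nu$ with compact support and first marginal $\mu$. Regimes describe the statistics of bounded orbits with a typical drive, since every limit of the empirical measures of such an orbit is an average of regimes. We call $\nu$ \emph{stable} if its largest conditional exponent satisfies
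\[
\lambda(\nu)=\lim_{n\to\infty}\frac1n\int\log\|\partial_yg^n\|\,d\nu\le0 .
\]
The values $0$ and $-\infty$ are allowed.

Let $\nu_x$ be the conditional distribution of the response given the drive state $x$. The regime is \emph{banded} if almost every $\nu_x$ is carried by a finite or countable set, and \emph{diffuse} if almost every $\nu_x$ has no atoms. If $\nu_x=\delta_{H(x)}$, we call $H$ a \emph{synchronization function}. Nothing beyond measurability is assumed of $H$.

\begin{theorem}\label{smooth}
Every regime is banded or diffuse. Let $\nu$ be stable and banded.
\begin{itemize}
\item[(a)] There are a ball $U$ and a $C^r$ map $W:U\to\R^m$ such that the restriction of $\nu$ to the graph of $W$ projects to a measure equivalent to volume on $U$. The regime is carried by countably many $C^r$ graphs.
\item[(b)] If $\nu$ has a synchronization function $H$, then $H$ agrees almost everywhere with a $C^r$ function on an open set of full $\mu$-measure. If $f$ is expanding, this set is $M$.
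\end{itemize}
\end{theorem}

For invertible drivers, the regularity of $H$ depends on a comparison between the exponents of the two systems, as shown by Hunt \textit{et al.} \cite{HOY} and Stark \cite{Stark}. For non-invertible drivers, So \textit{et al.} \cite{So} and Josi\'c and Sander \cite{JS} showed how the different pasts of a drive state produce a multivalued relation. Koronovskii \textit{et al.} \cite{Kor} argued from numerical evidence that weak synchronization of maps involves this dependence on the past. For affine contracting responses over linear circle maps, dichotomies between a graph and a thick attractor are due to Bam\'on \textit{et al.} \cite{BKRU} and Ren \cite{Ren}.

Part (b) is a non-linear relative of the regularity theorems of Liv\v sic type (see Bruin \textit{et al.} \cite{BHN}). The entropy argument below adapts the invariance principle of Ledrappier \cite{Led} and Avila and Viana \cite{AV}, and the treatment of zero exponents by Ledrappier and Young \cite{LY}. If $\log|\det DF|$ is $\nu$-integrable, one could instead apply \cite{QZ} to $F$. Our proof needs no condition on the critical points of the response.

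\subsection{Stability and the curves traced by the response}

Fix a stable regime. Write $\omega=(x_n,y_n)_{n\in\mathbb Z}$ for the points of its natural extension, and regard the $\B_n$ as $\sigma$-algebras on that space.

\begin{lemma}\label{curve}
The following holds for almost every $\omega$. Let $(\varphi_n)$ be a leaf over $U$ such that $\varphi_n(U)$ lies within $O(e^{-\kappa n})$ of $x_{-n}$, for some $\kappa>0$. Then there is a $C^r$ map $W_\omega:U\to\R^m$ such that, for every $\varepsilon>0$,
\begin{equation}\label{limit}
\sup\big\{|g^n(\varphi_n(x),q)-W_\omega(x)|:\ x\in U,\ |q-y_{-n}|\le e^{-\varepsilon n}\big\}\longrightarrow0 .
\end{equation}
If $f$ and $g$ are polynomials, $W_\omega$ is holomorphic in the disc with diameter $U$.
\end{lemma}

\begin{proof}
We may suppose that $\varepsilon<\kappa$. The matrices $B_j=\partial_yg(x_{-j},y_{-j})$ satisfy (\ref{tempered}). Put $u_n=q$, $u_{j-1}=g(\varphi_j(x),u_j)$ and $v_j=u_j-y_{-j}$. As long as $|v_j|\le1$,
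\[
v_{j-1}=B_jv_j+O(|v_j|^2+e^{-\kappa j}).
\]
Take $\delta=\varepsilon/4$. If $|v_j|\le e^{-\varepsilon j/2}$ for $k<j\le n$, then
\[
|v_k|\le Ce^{(\delta-\varepsilon)n}+C'\sum_{j>k}e^{(\delta-\varepsilon)j}\le C''e^{-3\varepsilon k/4}.
\]
This is at most $e^{-\varepsilon k/2}$ for $k\ge k_0$, where $k_0$ is independent of $n$, $x$ and $q$. During the last $k_0$ steps the orbit stays in a fixed compact set. Thus $v_j=O(e^{-\varepsilon j/2})$ for all $j\le n$. By Lemma~\ref{temp}, the matrices $B'_j=\partial_yg(\varphi_j(x),u_j)$ satisfy (\ref{tempered}) for every $\delta>0$, uniformly in $n$, $x$ and $q$.

Consequently each $u_k$ varies by $O(e^{-3\varepsilon n/4})$ as $q$ ranges over its ball. Starting from $y_{-n-1}$ one step earlier amounts to choosing $q=y_{-n}+O(e^{-\kappa n})$, which lies in that ball for large $n$. So, with $q=y_{-n}$, each $u_k$ converges uniformly in $x$ as $n\to\infty$. The limit $W_\omega$ of $u_0$ satisfies (\ref{limit}). In the polynomial case the argument applies to complex $x$.

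For the derivatives, again with $q=y_{-n}$, the chain rule gives
\[
D^\ell u_k=\sum_{j=k+1}^nB'_{k+1}\cdots B'_{j-1}R_{\ell,j}.
\]
Each term of $R_{\ell,j}$ is a bounded derivative of $g$ applied to one or more factors $D^i\varphi_j$ ($1\le i\le\ell$) or $D^iu_j$ ($1\le i<\ell$). Use induction on $\ell$, with $\delta$ small enough at each stage. It shows that $R_{\ell,j}$ and $D^\ell u_j$ decay exponentially in $j$, uniformly in $n$, and that each term of the sum converges uniformly as $n\to\infty$. Hence $D^\ell u_k$ converges uniformly.
\end{proof}

By (P2) and countability, there are a ball $U$ and an event $E\in\B_0$ of positive probability on which $\xi(\hat x)$ contains a leaf over $U$. By (P3) this leaf is unique, so it is $\B_0$-measurable. Lemma~\ref{curve} defines a random element $W=W_\omega$ of $C(U,\R^m)$ on $E$, and we put $W=0$ elsewhere. If $\omega\in E$ and $x_0\in U$, then $\hat x$ lies on the leaf, and therefore $y_0=W_\omega(x_0)$. The next lemma says that the curve carries no information about the position of the driver along it.

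\begin{lemma}\label{indep}
Given $\B_0$, the curve $W$ and the drive orbit $\hat x$ are independent. Consequently, if $\nu(G)=1$, then for almost every $\omega\in E$ we have $(x,W_\omega(x))\in G$ for Lebesgue almost every $x\in U$.
\end{lemma}

\begin{proof}
Fix $k\ge1$ and $\varepsilon>0$, and let $N=2Jk$ with $J$ large. Choose a rounding $y\mapsto[y]$ with error at most $e^{-\varepsilon N}$ and at most $Ce^{m\varepsilon N}$ values on the support of $\nu$. The conditional entropy $\mathrm{Ent}([y_0]\mid\B_n)$ is non-increasing in $n$ and at most $m\varepsilon N+\log C$. So for one of the $J$ numbers $n=Jk,\dots,(2J-1)k$, it drops by at most $\eta=2mk\varepsilon+J^{-1}\log C$ between $n$ and $n+k$. By stationarity, $Q=[y_{-n}]$ satisfies
\[
\mathrm{Ent}(Q\mid\B_0)-\mathrm{Ent}(Q\mid\B_k)\le\eta .
\]
Put $W'=g^n(\varphi_n(\cdot),Q)$ on $E$ and $W'=0$ elsewhere. This curve is determined by $\B_0$ and $Q$. For a continuous function $\Phi$ on $C(U,\R^m)$ with $|\Phi|\le1$, Pinsker's inequality gives
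\begin{align*}
\big\|\E(\Phi(W')\mid\B_k)-\E(\Phi(W')\mid\B_0)\big\|_1
&\le\E\sum_q\big|\mathbb P(Q=q\mid\B_k)-\mathbb P(Q=q\mid\B_0)\big|\\
&\le\sqrt{2\eta}.
\end{align*}
As $J\to\infty$, we have $W'\to W$ almost surely by (\ref{limit}). Letting $\varepsilon\to0$ afterwards, we obtain $\E(\Phi(W)\mid\B_k)=\E(\Phi(W)\mid\B_0)$ for every $k$. With (P1), this is the stated independence.

The event that $\omega\in E$, $x_0\in U$ and $(x_0,W_\omega(x_0))\notin G$ has probability zero. The second statement now follows from independence, (P3) and Fubini's theorem.
\end{proof}

\subsection{Smoothness and its limits}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $\mathcal A=\{(x,y):\nu_x(\{y\})>0\}$. If $\nu(\mathcal A)=0$, the regime is diffuse. Otherwise the past of almost every orbit visits $\mathcal A$, and it avoids the critical points of $f$. A point has only countably many non-critical preimages. Hence $\nu$ is carried by a set with countable fibres, so it is banded and $\nu(\mathcal A)=1$.

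For (a), apply Lemma~\ref{indep} to the part of $\mathcal A$ over which the density $\varrho$ of $\mu$ is positive. We get a $C^r$ map $W$ with $\varrho(x)\nu_x(\{W(x)\})>0$ almost everywhere on $U$, which is the first claim. In particular, $\mu$ is equivalent to volume on $U$. By ergodicity, $\nu$ is carried by the graphs of the maps
\begin{equation}\label{images}
x\mapsto g^n\big(\varphi(x),W(\varphi(x))\big),
\end{equation}
where $\varphi$ runs through countably many local inverses of the iterates $f^n$ with values in $U$.

For (b), note that $W=H$ and $H\circ f^n=g^n(\cdot,H)$ Lebesgue almost everywhere on $U$. So each map (\ref{images}) equals $H$ Lebesgue almost everywhere on its open domain. These maps are continuous, so they agree on overlaps and define one $C^r$ function on an open set of full measure. If $f$ is expanding, it has no critical points and some iterate maps the interior of $U$ onto $M$.
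\end{proof}

Neither hypothesis on the exponents can be dropped. Drivers with a contracting direction give non-differentiable synchronization functions \cite{HOY}. For $f(x)=2x \bmod 1$ and $g(x,y)=b(y-\cos2\pi x)$ with $1<b<2$, the graph of the nowhere differentiable Weierstrass function $\sum_{n\ge0}b^{-n}\cos(2^{n+1}\pi x)$ is invariant. Its conditional exponent $\log b$ can be arbitrarily small.

Smooth systems can also have infinitely many bands. Take the same driver and $g=1+c(x)y$, where $0\le c\le\frac12$, $c=\frac12$ near $0$ and $c=0$ near $\frac12$. Then
\[
y_0=1+c(x_{-1})+c(x_{-1})c(x_{-2})+\cdots
\]
is almost surely a finite sum, less than $2$. For $x_0$ near $0$, its countably many values accumulate at $2$. We show next that this cannot happen for polynomial maps with a scalar response.

\section{Algebraic rigidity of chaos synchronization}

\subsection{In polynomial dynamical systems}

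\begin{theorem}\label{alg}
Let the chaotic driver $f$ be a real polynomial of degree $d\ge2$, and let $g$ be a real polynomial map. Suppose that $m=1$, or that $g$ has total degree at most $d$. Then every stable banded regime is carried by finitely many irreducible algebraic curves in $\C^{1+m}$, cyclically permuted by $F$, on which $x$ is not constant. Their normalizations are all $\C$ or all $\C^*$. In particular, the number of bands is bounded.
\end{theorem}

Results of this kind are known for two uncoupled maps. Inou \cite{Inou} showed that local analytic conjugacies between polynomials extend to algebraic correspondences, and Medvedev and Scanlon \cite{MS} described the invariant curves of a product of polynomials. Bianchi and He \cite{BH} have recently studied the rigidity of joinings of rational maps. Here the response depends on the driver, and has no autonomous dynamics to compare with that of $f$. The classical facts of complex dynamics that we use can be found in \cite{CG}.

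\begin{proof}
\emph{Step 1: two functional equations.} Let $W$ be given by Theorem~\ref{smooth}(a). It is holomorphic by Lemma~\ref{curve}. By Lemma~\ref{leaf}, there are a disc $\Delta$ with real centre in the domain of $W$ and a set $\Lambda$ of orbits of positive measure with three properties: $y_0=W(x_0)$, the point $x_0$ lies in the concentric disc of half the radius, and the leaf of $\hat x$ is defined on $\Delta$.

On each real interval where $g^n(x,W(x))-W(f^n(x))$ is defined, it vanishes identically or has isolated zeros. Almost every orbit avoids all these isolated zeros. So if a typical $\omega\in\Lambda$ was also in $\Lambda$ at a sufficiently remote time $-n$, then $\varphi_n(\Delta)$ is relatively compact in $\Delta$, and $W=g^n(\varphi_n,W\circ\varphi_n)$ on $\Delta$.

The fixed point of such a $\varphi_n$ is within $o(1)$ of $x_{-n}$. Since $\nu$ is ergodic and $\mu$ has no atoms, these points $x_{-n}$ have more than one accumulation point. We thus obtain two branches with different fixed points. Passing to iterates, we find two distinct inverse branches $\phi_1,\phi_2:\Delta\to\Delta$ of a single $f^N$, each with an attracting fixed point, such that
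\begin{equation}\label{two}
F^N\big(\phi_i(x),W(\phi_i(x))\big)=(x,W(x))\qquad(x\in\Delta,\ i=1,2).
\end{equation}

\emph{Step 2: continuation of the graph.} The irreducible germs of analytic curves in $\C^{1+m}$ form a complex manifold of dimension one, with local normalizations as charts. Let $\iota$ send a germ to its base point. Every non-constant holomorphic map from a Riemann surface to $\C^{1+m}$ lifts through $\iota$. Let $S$ be the component that contains the germs of the graph of $W$, and write $\iota=(\pi,Y)$ on $S$. Distinct irreducible germs meet only at their base point, so $\iota$ is injective off a countable subset of $S$.

Let $\psi$ be a Koenigs parametrization at the fixed point of $\phi_1$, so that $f^N(\psi(s))=\psi(\rho s)$ with $|\rho|>1$. By (\ref{two}), the map $\Psi=(\psi,W\circ\psi)$ satisfies $\Psi(\rho s)=F^N(\Psi(s))$ near $0$. It therefore extends to an entire map, which lifts to a non-constant map $\C\to S$. The surface $S$ is not compact, because $\pi$ is holomorphic and non-constant. By uniformization, $S$ is $\C$ or $\C^*$.

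The map $F^N\circ\iota$ lifts to a holomorphic map $h:S\to S$, which is not injective, by (\ref{two}). The Zariski closure of $\iota(S)$ is irreducible, and $F^N$ restricts to a dominant self-map of it. Such a map is generically finite. Hence all but countably many points of $S$ have finitely many preimages under $h$. By Picard's theorem, $h$ has no essential singularity. It is thus a polynomial on $\C$ or a monomial on $\C^*$, of degree at least two.

Near each puncture of $S$ there is then a B\"ottcher coordinate $z$, with $|z|$ large, in which $h\circ h$ is $z\mapsto z^q$, where $q=(\deg h)^2$. In this coordinate,
\begin{equation}\label{bott}
\pi(z^q)=f^{2N}(\pi(z)),\qquad Y(z^q)=g^{2N}(\pi(z),Y(z)).
\end{equation}

\emph{Step 3: $\pi$ is rational.} The Green function $G$ of $f$ is continuous and satisfies $G\circ f=d\,G$ and $G(x)=\log^+|x|+O(1)$. By (\ref{bott}), $G(\pi(\zeta z))=G(\pi(z))$ whenever $\zeta^{q^n}=1$ for some $n$. Thus $G\circ\pi$ depends only on $|z|$. If $\pi$ had an essential singularity at infinity, it would be bounded along a sequence tending to infinity. It would then be bounded on the circles through those points, and hence near infinity by the maximum principle. This is a contradiction. So $\pi$ is rational on $S$, and comparing degrees gives $q=d^{2N}$.

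\emph{Step 4: $Y$ is rational.} If $g$ has total degree at most $d$, then $F^{2N}$ has total degree at most $q$. So $\log^+|\iota(z^q)|\le q\log^+|\iota(z)|+C$, and $\iota$ has polynomial growth.

Now let $m=1$, and let $b$ be the degree of $g^{2N}$ in $y$. Put $L(z)=\log^+|Y(z)|$ and $V(s)=\max_{|z|=e^s}L(z)$. The coefficients of $g^{2N}(\pi(z),\cdot)$ are meromorphic at infinity, so (\ref{bott}) gives, for large $|z|$,
\begin{equation}\label{growth}
|L(z^q)-bL(z)|\le C\log|z|,\qquad V(qs)\le bV(s)+Cs .
\end{equation}
If $b<q$, it follows that $V(s)=O(s)$. Let $b\ge q$. Iterating the first inequality from $z$ and from $\zeta z$ yields
\begin{equation}\label{roots}
|L(\zeta z)-L(z)|\le Cn\log|z|\qquad\text{if }\zeta^{q^n}=1 .
\end{equation}

Suppose that $Y$ has an essential singularity. Then $V$ is convex and eventually increasing, and $T=V(s)/s\to\infty$. Choose $z$ with $|Y(z)|\le1$ and $s=\log|z|$ arbitrarily large. Convexity and (\ref{growth}) give
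\[
V(s+1/T)\le V(s)+\frac{V(qs)-V(s)}{(q-1)sT}\le V(s)+C'.
\]
By Cauchy's estimate, the angular derivative of $Y$ on the circle of radius $e^s$ is $O(Te^{V(s)})$. Hence $L\ge V(s)-\log2$ on an arc of angle $c/T$, with $c>0$ fixed. This arc contains a point $\zeta z$ with $\zeta^{q^n}=1$ and $n=O(\log T)$. Now (\ref{roots}) gives $Ts-\log2=O(s\log T)$, which is impossible as $T\to\infty$.

Therefore $\iota$ is rational, and $S$ is the normalization of an irreducible algebraic curve $C_0$ with $F^N(C_0)\subset C_0$. Let $C_i$ be the closure of $F^i(C_0)$. The union of these curves is forward invariant and has positive measure, so it carries $\nu$. Their normalizations map non-constantly to one another by algebraic maps, so all are $\C$ or all are $\C^*$.
\end{proof}

\subsection{In coupled quadratic maps}

The dissipative coupling of two logistic maps, studied by Pyragas \cite{Py} and more recently by Caby \textit{et al.} \cite{CGSV}, is
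\begin{equation}\label{logistic}
x_{n+1}=Ax_n(1-x_n),\qquad y_{n+1}=(1-k)By_n(1-y_n)+kx_{n+1},
\end{equation}
with $0<A,B\le4$ and $0<k<1$. In the variables $A(\frac12-x)$ and $(1-k)B(\frac12-y)$ it becomes
\begin{equation}\label{normal}
f(x)=x^2+a,\qquad g(x,y)=y^2+\alpha f(x)+\gamma,
\end{equation}
where
\[
a=\frac A2-\frac{A^2}4,\qquad \alpha=\frac{k(1-k)B}A,\qquad \gamma=(1-k)^2\Big(\frac B2-\frac{B^2}4\Big).
\]
Substitution shows that (\ref{normal}) has the following invariant line and parabola for special parameters:
\begin{align}
y&=px, & &\text{if } p^2+\alpha=p\text{ and }\gamma=p^2a; \label{line}\\
y&=f(x)-\alpha/2, & &\text{if }\gamma=a-\alpha/2-\alpha^2/4. \label{parab}
\end{align}

\begin{theorem}\label{quad}
Let the driver in (\ref{normal}) be chaotic, and let $\alpha>0$ and $\gamma\in\R$.
\begin{itemize}
\item[(a)] The synchronization function of a stable regime, if it exists, is (\ref{line}) or (\ref{parab}) almost everywhere.
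\item[(b)] For each $a$, outside a countable set of pairs $(\alpha,\gamma)$, every stable regime is diffuse or is carried by (\ref{line}) or (\ref{parab}).
\item[(c)] If $a=-2$, then for all $(\alpha,\gamma)$ every stable regime is diffuse or is carried by (\ref{line}) with $p\le\frac12$.
\end{itemize}
\end{theorem}

\begin{proof}
A chaotic driver has $-2\le a<0$. Let $\nu$ be stable and banded, and let $(C_i)$ be the cycle of distinct curves given by Theorem~\ref{alg}. Each has positive measure, and so contains infinitely many real points. In Steps 1 to 3 we suppose that $a\ne-2$.

\emph{Step 1: parametrization.} The normalizations are $\C$. Otherwise an iterate of $f$ would be a finite quotient of a monomial, and hence conjugate to a power map or, up to sign, a Chebyshev polynomial \cite[\S3]{Mil}. The Julia set of $f$ would be a circle or a segment, which happens only for $a=0$ and $a=-2$.

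Let $(\pi_i,Y_i):\C\to C_i$ be the normalizations. The map $F$ induces polynomials $h_i$ with $\pi_{i+1}\circ h_i=f\circ\pi_i$. The fibres of $F$ are the orbits of the group of sign changes $(\pm x,\pm y)$, so the generic fibres of $h_i$ are orbits of the stabilizer of $C_i$. This stabilizer acts on $\C$ by commuting affine involutions, and therefore $\deg h_i\le2$. Comparing degrees around the cycle shows that every $h_i$ has degree two and that all $\pi_i$ have the same degree. Choose the parameter $t$ so that each involution is $t\mapsto-t$. Then $h_i$ is even. Each of $\pi_i$ and $Y_i$ is even or odd, and they are not both even.

If the $\pi_i$ are even, write $\pi_i=\sigma_{i+1}\circ h_i$. Then $\pi_i=f\circ\sigma_i$ and $\sigma_{i+1}\circ h_i=f\circ\sigma_i$. The last equation shows that $\sigma_i^2$ is even, so $\sigma_i$ is again even or odd. Repeating this reduction, we reach
\[
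\pi_i=f^j\circ\sigma_i,\qquad \sigma_{i+1}\circ h_i=f\circ\sigma_i,
\]
with $j\ge0$ and odd polynomials $\sigma_i$ of a common degree $\ell$.

Suppose that $\ell\ge3$. We have $\sigma_{i+1}(w)-a=(w-h_i(0))Q(w)^2$ with $\deg Q=(\ell-1)/2$. The polynomials $Q(w)$ and $Q(-w)$ divide $\sigma'_{i+1}$. They are coprime, because $\sigma_{i+1}$ takes the values $a$ and $-a$ at their respective roots. So the critical values of every $\sigma_i$ are exactly $\pm a$. A critical point $t$ of $\sigma_i$ is not $0$, since $\sigma_i(0)=0$. By the chain rule, $h_i(t)$ is then critical for $\sigma_{i+1}$. This gives $a^2+a=\pm a$, which is false. Hence $\ell=1$. After rescaling we have $h_i=f$, $\pi_i=f^j$ and
\begin{equation}\label{star}
Y_{i+1}(t^2+a)=Y_i(t)^2+\alpha f^{j+1}(t)+\gamma .
\end{equation}

\emph{Step 2: the case $j=0$.} The $Y_i$ are real polynomials. Suppose first that all have degree at most one. Their coefficients $p_i$ of $t$ satisfy $p_{i+1}=p_i^2+\alpha$. None is zero, since $0$ is not periodic for this map when $\alpha>0$. By parity, $Y_i=p_it$. The constant terms give $\gamma=(p_{i+1}-\alpha)a$, so all $p_i$ are equal, and we obtain (\ref{line}).

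Otherwise (\ref{star}) shows that all $Y_i$ have the same degree $n\ge2$. Their leading coefficients form a real non-zero cycle under squaring, so they equal $1$. If $n$ is even, write $Y_i=Z_i\circ f$. Then
\[
Z_{i+1}(w^2+a)=Z_i(w)^2+\alpha w+\gamma .
\]
The product of the even and odd parts of $Z_i$ must be $-\alpha w/2$. Thus $Z_i=w-\alpha/2$, and we obtain (\ref{parab}).

Let $n\ge3$ be odd. By (\ref{star}), the coefficient of $t^{n-2}$ in each $Y_i$ is $na/2$. The odd polynomial $\sigma(w)=Y_{i+1}(w)-\alpha w$ satisfies
\[
\sigma(w)-\gamma=(w-a)Q(w)^2,\qquad \sigma(w)+\gamma=(w+a)Q(-w)^2
\]
for a monic $Q$. Comparing orders of vanishing at $a$ shows that $\gamma\ne0$. As in Step~1, $\sigma'(w)=\pm nQ(w)Q(-w)$, whence $n^2(\sigma^2-\gamma^2)=(w^2-a^2)\sigma'^2$. It follows that the coefficient of $w^{n-2}$ in $\sigma$ is $-na^2/4$. The coefficient of $w^{n-2}$ in $Y_{i+1}-\sigma=\alpha w$ is therefore $na(a+2)/4<0$, a contradiction.

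\emph{Step 3: the case $j\ge1$.} Here the $Y_i$ are odd. Fix $j$, the length of the cycle and a bound on the degrees. The complex solutions $(\alpha,\gamma,(Y_i))$ of (\ref{star}) with odd $Y_i$ form an affine algebraic set. We claim that it is bounded, and hence finite.

By (\ref{star}), it suffices to bound $K=\max_i\|Y_i\|$. If $K\to\infty$ along a sequence of solutions, divide by $K^2$ the equation whose index attains the maximum. Along a subsequence, $Y_i/K$ converges to a non-zero odd polynomial whose square is a linear combination of $f^{j+1}$ and $1$. Its degree would be $2^j$ or $0$, which is impossible. So the case $j\ge1$ occurs for only countably many pairs $(\alpha,\gamma)$, and (b) follows for $a\ne-2$.

If $\nu$ has a synchronization function, the parameter is almost everywhere a function $t=\tau(x)$ of the drive state, with $\tau\circ f=f\circ\tau$ and $f^j\circ\tau=\mathrm{id}$. When $j\ge1$ this gives $x=f^{j-1}(\tau(f(x)))$. Every iterate of $f$ is then injective on a set of full measure. But the distinct branches $\phi_1,\phi_2$ in (\ref{two}) map an interval into $U$, where $\mu$ is equivalent to Lebesgue measure. This contradiction proves (a) for $a\ne-2$.

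\emph{Step 4: the case $a=-2$.} Now $f(2\cos u)=2\cos2u$, and the Koenigs parametrization in the proof of Theorem~\ref{alg} is $\psi(s)=2\cos(u_*+s)$ for a real $u_*$. So $P_0(u)=W(2\cos u)$, defined near $u_*$, extends to an entire function that is real on $\R$. Define entire functions $P_n$ by
\begin{equation}\label{trig}
P_{n+1}(2u)=P_n(u)^2+2\alpha\cos2u+\gamma .
\end{equation}
The points $(2\cos u,P_n(u))$ lie on $\bigcup_iC_i$. Hence all the $P_n$, and all their translates by multiples of $2\pi$, are roots of one non-zero polynomial with coefficients in $\C[\cos u]$. They therefore form a finite set. It follows that the sequence $(P_n)$ is eventually periodic, and that for some integer $\ell$ each $P_n$ is a holomorphic function of $e^{iu/\ell}\in\C^*$. Being algebraic, this function is a Laurent polynomial. Thus each $P_n$ is a real trigonometric polynomial with rational frequencies. We consider only indices in the periodic part of the sequence.

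Let $c_n$ be the coefficient of the highest frequency of $P_n$. By (\ref{trig}) there are two possibilities. In the first, all highest frequencies exceed $1$ and $c_{n+1}=c_n^2$, so that $|c_n|=1$. In the second, all frequencies are at most $1$ and the coefficients of $e^{iu}$ form a cycle of $p\mapsto p^2+\alpha$. This cycle avoids $0$, so these coefficients are the $c_n$.

For almost every $u$ in an interval $I$ about $u_*$, the averages over $n$ of $\log|2P_n(2^nu)|$ converge to $\lambda(\nu)$, by Birkhoff's theorem and Theorem~\ref{smooth}(a). These functions are bounded in $L^2(I)$, so the convergence also holds in $L^1(I)$. The mean of the $n$th function over $I$ differs by $o(1)$ from the mean of $\log|2P_n|$ over a period. By Jensen's formula, the latter is at least $\log|2c_n|$. Hence $\lambda(\nu)$ is at least the average of $\log|2c_n|$ over the cycle.

Stability excludes the first possibility and makes $(c_n)$ a non-repelling cycle of $p\mapsto p^2+\alpha$. There is no such cycle for $\alpha>\frac14$, since the critical orbit escapes. A quadratic polynomial has at most one non-repelling cycle in $\C$, so for $\alpha\le\frac14$ it is the fixed point $p\in(0,\frac12]$. The remainders $R_n=P_n-2p\cos u$ have frequencies in $(-1,1)$ and satisfy
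\[
R_{n+1}(2u)=4pR_n(u)\cos u+R_n(u)^2+2p^2+\gamma .
\]
If $R_n\ne0$ has highest frequency $\beta\in[0,1)$, then $R_{n+1}$ has highest frequency $(1+\beta)/2>\beta$. This contradicts periodicity. So $R_n=0$ and $\gamma=-2p^2$. We have proved (c), which contains (a) and (b) for $a=-2$.
\end{proof}

\begin{corollary}
Consider the logistic coupling (\ref{logistic}) with a chaotic driver.
\begin{itemize}
\item[(i)] If $A=B$, the only possible synchronization function of a stable regime is $H(x)=x$.
\item[(ii)] If $A=B=4$ and $k<\frac12$, every stable regime is diffuse.
\item[(iii)] If $A=4$ and $B<4$, a stable banded regime exists if and only if
\[
B=\frac4{2-\theta^2},\qquad k=\frac{\theta(\theta+2)}{2(\theta+1)}
\]
for some $\theta\in(0,1)$. It is then carried by the line $y-\frac12=\theta(x-\frac12)$.
\end{itemize}
\end{corollary}

\begin{proof}
If $A=B$, then $\gamma=(1-k)^2a>a$, which excludes (\ref{parab}). In (\ref{line}) we have $p>0$, so $p=1-k$, and this line is the diagonal. This gives (i), and Theorem~\ref{quad}(c) gives (ii).

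For (iii), write $p=(1-k)B\theta/4$ with $\theta>0$. The condition $\gamma=-2p^2$ becomes $B=4/(2-\theta^2)$, so $\theta<1$. The condition $p^2+\alpha=p$ then becomes $\theta(\theta+2)=2k(\theta+1)$. Conversely, for these parameters the line is invariant. Since $\int\log|x|\,d\mu=0$ for $x^2-2$, its conditional exponent is $\log2p=\log\frac\theta{\theta+1}<0$.
\end{proof}

\section{Conclusion}

For the drivers considered here, stability and measurability already force a synchronization function to be smooth on an open set of full measure. For the polynomial systems of Theorem~\ref{alg}, a stable regime either lies on an algebraic curve or assigns a distribution without atoms to almost every drive state. In the example of Pyragas, any stable regime below the threshold $k=\frac12$ of identical synchronization is of the second kind. Replicas of the response may agree with each other there, but any countable list of values computed from the present drive state contains the response with probability zero.

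These results describe the stable regimes that exist. They do not locate the coupling strength at which a stable regime first appears. We do not know whether the countable exceptional set in Theorem~\ref{quad}(b) can be removed, nor whether the degree restriction for vector responses in Theorem~\ref{alg} is needed. The dimension of the conditional distributions in the diffuse case is a further natural question.

\end{document}
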